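\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Sc}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\br}{\langle\rho\rangle}

\begin{document}
\title{The inverse bifurcation problem for the Gelfand equation in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} The positive solutions of $-\Delta u=\la f(u)$ in the unit ball of $\R^N$, with zero boundary values, form a curve in the $(\la,\max u)$ plane. For $N=1$, Abel inversion recovers $f$ from this bifurcation diagram. In this paper we show that for $N\ge2$ the answer depends on the dimension. If $N\ge4$, a diagram with nondegenerate turning points determines a smooth positive $f$. If $N=2$ or $3$, the diagram determines $f$ up to the first turning point, and uniqueness is lost there. For $N=3$ we construct a continuum of smooth nonlinearities on $[0,\infty)$ whose entire diagram is that of $(1+u)^5$. The proofs rest on an Abel type equation whose leading coefficient is the slope of the diagram. The exponential and power nonlinearities serve as examples.

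\section{Introduction}

The positive solutions of a nonlinear eigenvalue problem are usually recorded in a bifurcation diagram, which plots their amplitude against the parameter. We are concerned with the Gelfand problem
\begin{equation}\label{G}
-\Delta u=\la f(u),\quad u>0\quad\text{for }|x|<1,\qquad u=0\quad\text{for }|x|=1,
\end{equation}
in $\R^N$. In the theory of thermal ignition (\cite{Ge}), $u$ is the temperature and $f$ is the reaction rate. We take $f$ in the class $\F_A$ of positive $C^\infty$ functions on $[0,A]$, or on $[0,\infty)$ if $A=\infty$.

Every solution of \eqref{G} is radial and decreasing (\cite{GNN}). From now on $\Delta=\partial_r^2+\frac{N-1}{r}\partial_r$. The solution $u(r;\al)$ of
\begin{equation}\label{ivp}
\Delta u+f(u)=0,\qquad u(0)=\al,\quad u_r(0)=0,
\end{equation}
decreases to zero at a finite radius $R(\al)$. Hence \eqref{G} has exactly one solution of amplitude $\al$, namely $u(Rr;\al)$, and it occurs at
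\[
\la=\la_f(\al)=R(\al)^2 .
\]
The function $\la_f$ is smooth and $\la_f(\al)\asymp\al$ as $\al\to0$. Its graph is the {\it bifurcation diagram}, and we call its critical points {\it turning points}. The direct problem, to describe $\la_f$ for a given $f$, has been studied extensively since \cite{Ge} and \cite{JL}. The {\it inverse bifurcation problem} asks whether $\la_f$ determines $f$ on the corresponding range of amplitudes.

For $N=1$ the energy integral gives
\[
\sqrt{2\la_f(\al)}=\int_0^\al\Big(\int_s^\al f\Big)^{-1/2}ds ,
\]
a nonlinear Abel equation. Equations of this kind were solved locally by Urabe \cite{Ur} and, for a related Sturm--Liouville problem, by Iwasaki and Kamimura \cite{IK}. Kamimura \cite{Ka} proved global well-posedness. For $N\ge2$ there is no energy integral. The multidimensional results known to us, due to Shibata and others and reviewed in \cite[Section 3.2.3]{Ren}, measure the amplitude by an integral norm and concern equations like $-\Delta u+f(u)=\la u$, whose branches do not turn. We know of no previous uniqueness theorem or counterexample for $\la_f$ with $N\ge2$.

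The purpose of this paper is to supply both. Let $h$ be the difference of two nonlinearities with the same diagram and let $H'=h$. Green's formula leads to a Volterra equation (Section \ref{abel}), which for $N\ge3$ is modelled on
\begin{equation}\label{model}
\fa(\al)H(\al)+\fb(\al)\int_0^\al(\al-s)^{(N-4)/2}H(s)\,ds=0 .
\end{equation}
For $N=2$ the kernel is logarithmic. The coefficient $\fa$ is proportional to $\la_f'$, so the equation degenerates at turning points. At a simple zero $\al_*$ of $\fa$, the integral in \eqref{model} is subordinate to the first term if $N\ge4$. If $N=3$ it is not, and for one sign of $\fa\fb$ there is room for a solution that emerges from zero like $e^{-c/(\al-\al_*)}$.

We prove that the nonlinear problem behaves in the same way. The diagram determines $f$ whenever all zeros of $\la_f'$ have order at most $(N-2)/2$ (Section \ref{uniq}). This covers nondegenerate turning points for $N\ge4$, and the branch up to the first turning point for every $N$. For $N=2,3$, a continuum of smooth nonlinearities with the same diagram branches off $f$ at every nondegenerate turning point where the Morse index increases, in particular at the first one (Sections \ref{volt}--\ref{loss}). For $N=3$ and $f=(1+u)^5$ we continue these nonlinearities to all amplitudes (Section \ref{glob}), so that even the entire diagram fails to determine $f$. Section \ref{ex} contains examples. Besides Abel inversion, we use the delay method of Tonelli \cite{To}, the classical inversion of the logarithmic kernel (see \cite{SKM}) and the Pohozaev identity \cite{Po}.

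\begin{remark}
For $N=2$ our counterexamples have $A<\infty$. For $f=e^u$, the value of $A$ can be arbitrarily large. We do not decide whether there is a planar counterexample with $A=\infty$. Zeros of $\la_f'$ of order greater than $\max(1,(N-2)/2)$ are not treated.
\end{remark}

\section{The Abel kernel}\label{abel}

Let $y(r)$, $0\le r\le1$, solve $\Delta y+G(y)=0$, $y(0)=\al$, $y'(0)=0$, and let $L=\Delta+q(r)$ with $q$ continuous. We assume that
\[
Q^{-1}\le G\le Q,\qquad |G'|\le Q,\qquad |q|\le Q .
\]
Constants in this section depend only on $N$ and $Q$. Let $v,w$ be the solutions of $Lv=Lw=0$ with
\[
v(0)=1,\quad v'(0)=0,\qquad w(1)=0,\quad w'(1)=-1,\qquad\text{and put } a=v(1).
\]
Set $\ell(t)=1$ if $N\ge3$ and $\ell(t)=\int_t^\infty e^{-s}\,ds/s$ if $N=2$. In the latter case $\ell(t)+\log t$ is smooth at $t=0$. If $Ld=-S$ and $d(0)=d'(0)=0$, then Green's formula and Gronwall's inequality give
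\begin{equation}\label{green}
d(1)=-\int_0^1Sw\,r^{N-1}dr,\qquad \sup|d|\le C\int_0^1|S|\,\ell(r^2)\,r\,dr .
\end{equation}

We shall use the depth $t=\al-y(r)\in[0,t_1]$ as the variable of integration. Write
\[
y'=-rp,\qquad p(r)=\int_0^1G(y(\theta r))\,\theta^{N-1}d\theta .
\]
Then $p\asymp1$, $p(0)=G(\al)/N$ and $p'=O(r)$. Also $dt=rp\,dr$, and $t/r^2$ equals $p(0)/2$ at $r=0$ and has derivative $O(r)$. If $\Theta(0)=1$ and $|\Theta'|\le Qr$, then
\begin{equation}\label{ker}
\int_0^1h(y)\,\Theta\, w\,r^{N-1}dr=\int_0^{t_1}h(\al-t)K(t)\,dt,\qquad K=\frac{\Theta\, r^{N-2}w}{p}.
\end{equation}

\begin{lemma}\label{Klem}
Put $\fa=c_Na/G(\al)$, where $c_2=1$ and $c_N=N/(N-2)$ for $N\ge3$. Then
\begin{align*}
N\ge3:&\quad K(0)=\fa,\qquad |K'|\le C|\fa|\,t^{-1/2}+Ct^{(N-4)/2};\\
N=3:&\quad K'=\fb\,t^{-1/2}+O(1);\\
N=2:&\quad K=\fa\,\ell+\fb+K_1,\qquad K_1(0)=0,\quad K_1'=O(\ell).
\end{align*}
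The numbers $\fa,\fb$ are bounded, do not depend on $\Theta$, and are Lipschitz functions of $(q,G(\al))\in C[0,1]\times\R$. If $a=0$, then $\fb\,v'(1)<0$.
\end{lemma}

\begin{proof}
We have $v=1+O(r^2)$ and $v'=O(r)$. Fix $r_0>0$ so that $v\ge1/2$ on $[0,r_0]$. Only this interval needs attention. The Wronskian identity $r^{N-1}(v'w-vw')=a$ gives
\[
w=v\,\Big(\frac{w(r_0)}{v(r_0)}+a\int_r^{r_0}\frac{ds}{s^{N-1}v^2}\Big).
\]
Put $\omega=r^{N-2}w$ and insert $v^{-2}=1+O(s^2)$. For $N\ge3$ we find $\omega(0)=a/(N-2)$ and $\omega'=O(|a|+r^{N-3})$. For $N=3$, more precisely, $\omega'=b+O(r)$. For $N=2$ we find $\omega=-a\log r+b+\omega_1$, with $\omega_1(0)=0$ and $\omega_1'=O(r\ell(r^2))$. In both cases $b$ is Lipschitz in $q$, because a change $\tilde q$ of $q$ changes $v$ by $O(r^2\sup|\tilde q|)$. If $a=0$, then $w=bv$ and $b=-1/v'(1)$.

Now use $K=\Theta\omega/p$, $(\Theta/p)'=O(r)$ and $dt=rp\,dr$. This yields the three statements, with $\fb=b(2p(0)^3)^{-1/2}$ for $N=3$. For $N=2$, $\fb$ is the sum of $b/p(0)$ and a multiple of $a$.
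\end{proof}

Suppose that $y$ solves \eqref{G}, so that $G=\la f$, and take $q=G'(y)$. Then $v(r)=u_\al(Rr;\al)$, and differentiation of $u(R(\al);\al)=0$ gives
\begin{equation}\label{slope}
a=|y'(1)|\,\frac{\la_f'(\al)}{2\la_f(\al)} .
\end{equation}

\section{Uniqueness}\label{uniq}

\begin{theorem}\label{T1}
Let $N\ge2$, $A\le\infty$, and let $f,g\in\F_A$ satisfy $\la_f=\la_g$. If every zero of $\la_f'$ in $(0,A)$ has order at most $(N-2)/2$, then $f=g$.
\end{theorem}

\begin{proof}
Suppose that $h=g-f\not\equiv0$. Let $\al_0=\inf\{s:h(s)\neq0\}$, and let $x=\al-\al_0$ range over a short interval $(0,\eta]$. Let $y$ and $y^0$ be the solutions of \eqref{G} with amplitude $\al$ for $g$ and $f$. Their difference $d$ vanishes at $r=0$ and $r=1$ and satisfies
\[
\Delta d+qd=-\la h(y),\qquad q=\la\int_0^1f'(y^0+\theta d)\,d\theta .
\]
Apply \eqref{green}, and then \eqref{ker} with $\Theta=1$ and with $y/\al$ in place of $y$. Since $\la\asymp\al$, the constant $Q$ is uniform in $\al$. We obtain
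\begin{equation}\label{hom}
\int_0^1h(\al-\al t)K(t)\,dt=0 .
\end{equation}

We claim that $h$ vanishes to infinite order at $\al_0$ and that
\begin{equation}\label{alow}
|\fa|\ge c\,\sigma^{(N-2)/2},\qquad \sigma=x/\al\le1 .
\end{equation}
If $\al_0>0$, the first claim is clear. By \eqref{green}, $q-\la f'(y^0)=O(\sup_{[0,\al]}|h|)$. So $a$ differs from the right side of \eqref{slope} by a function that vanishes to infinite order, and \eqref{alow} follows from the hypothesis. If $\al_0=0$, then $q\to0$ as $\al\to0$. Hence $a\to1$, and $K>0$ on $(0,1)$ for small $\al$. By \eqref{hom}, the zeros of $h$ accumulate at $0$, which proves the claims in this case.

Let $H(s)=\int_0^sh$. For a large integer $M$, choose $\al$ at which $|H(\al)|/x^M$ attains its positive maximum over $0<x\le\eta$. Then
\begin{equation}\label{maxM}
|H(\al-\al t)|\le|H(\al)|\,(1-t/\sigma)_+^M\le|H(\al)|\,(1-t)^M .
\end{equation}
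If $N\ge3$, integration by parts turns \eqref{hom} into $\fa H(\al)+\int_0^1K'(t)H(\al-\al t)\,dt=0$. Hence
\[
|\fa|\le C|\fa|\int_0^1t^{-1/2}(1-t)^Mdt+C\sigma^{(N-2)/2}\int_0^1t^{(N-4)/2}(1-t)^Mdt .
\]
For large $M$ this contradicts \eqref{alow}. If $N=2$, integration by parts and \eqref{maxM} give
\[
\fa\int_0^1\frac{e^{-t}}{t}\big(H(\al)-H(\al-\al t)\big)\,dt=O(|H(\al)|).
\]
By \eqref{maxM}, the integral is at least $c|H(\al)|\log M$ in absolute value. Since $|\fa|\ge c$, this is again a contradiction.
\end{proof}

\begin{remark}\label{loc}
The hypothesis was used only at the point $\al_0$ where $f$ and $g$ separate. Thus two nonlinearities with the same diagram can separate only at a zero of $\la_f'$ of order greater than $(N-2)/2$.
\end{remark}

\section{Volterra equation for the nonlinearity}\label{volt}

In this section and the next, $N=2$ or $3$. Put
\[
k(t)=t^{-1/2}\quad(N=3),\qquad k(t)=e^{-t}\int_0^\infty\frac{t^{s-1}}{\Gamma(s)}\,ds\quad(N=2),
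\]
and write $(k*\ph)(\al)=\int_0^\infty k(t)\ph(\al-t)\,dt$. For $N=2$, the Laplace transforms of $\ell$ and $k$ are $z^{-1}\log(1+z)$ and $1/\log(1+z)$, so $\ell*k=1$. In both dimensions $k>0$, $k(0+)=\infty$, and $|k^{(i)}(t)|\le C_it^{-1-i}$ on bounded intervals. As $t\to0$,
\begin{equation}\label{k1}
k_1(t):=\int_0^tk\asymp t^{1/2}\quad(N=3),\qquad k_1(t)\asymp 1/|\log t|\quad(N=2).
\end{equation}

Fix $0<\al_1<A<\infty$, a smooth positive function $\la$ on $(0,A]$, and a smooth positive $f$ on $\R$ that is constant near $\pm\infty$. Let $\Sc$ be the space of smooth functions on $(-\infty,A]$ that vanish for $\al\le\al_1$. To $\ph\in\Sc$ we associate $g=f+h$, where $h\in\Sc$ is defined by
\[
h''=\ph\quad(N=3),\qquad h''=k*\ph\quad(N=2).
\]
Let $y(r;\al)$ solve $\Delta y+\la(\al)g(y)=0$, $y(0)=\al$, $y'(0)=0$, and put
\[
E[\ph](\al)=y(1;\al).
\]
If $g>0$, then $\la_g=\la$ exactly when $E[\ph]=0$. The function $E[\ph]$ on $(0,\al]$ depends only on $\ph$ on $(0,\al]$. From now on, $\fa$ and $\fb$ denote $\la$ times the coefficients of Lemma \ref{Klem} for $G=\la g$, $q=\la g'(y)$.

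\begin{lemma}\label{key}
Suppose that $Q^{-1}\le g\le Q$ and $|g'|\le Q$ on $(-\infty,\al]$, and that $y(1;\al)\le\al_1$. Then at the point $\al$, for every $j\ge0$,
\begin{equation}\label{keyeq}
\Big|\big(E[\ph]-E[0]\big)^{(j+3)}+\fa\,\ph^{(j)}+\fb\,k*\ph^{(j)}\Big|\le C_j\,1*|\ph^{(j)}| .
\end{equation}
The constant $C_0$ depends on $f,\la,Q$ and, if $N=2$, on $\sup|\ph|$. For $j\ge1$, $C_j$ depends on $f,\la,Q,j$ and $\sup|\ph^{(j-1)}|$. The suprema are taken over $(-\infty,\al]$.
\end{lemma}

\begin{proof}
Let $y_n=\partial_\al^ny$ and $d_n=y_n-y_n^0$, where the superscript $0$ refers to $\ph=0$. Let $L=\Delta+\la g'(y)$. For $n\ge2$,
\[
Ly_n=-\la g^{(n)}(y)\,y_1^n-P_n ,
\]
where $P_n$ is a linear combination of the monomials $\la^{(i)}g^{(m)}(y)\,y_{i_1}\cdots y_{i_m}$ with $i+i_1+\dots+i_m=n$ and $m,i_1,\dots,i_m<n$. By induction, $y_n$ is bounded in terms of $\|g\|_{C^n}$. Subtracting the same equation for $\ph=0$, we get
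\begin{equation}\label{dn}
Ld_n=-\la h^{(n)}(y)\,y_1^n+O\Big(\sum_{i<n}|h^{(i)}(y)|+|d_i|\Big),
\end{equation}
with a constant depending on $\|g\|_{C^{n-1}}$. The cases $n=0,1$ are similar. By \eqref{green} and induction, $\sup|d_n|\le C\,\ell*|h^{(n)}|$, where $C$ depends on $\|g\|_{C^{\max(1,n-1)}}$.

The constant in \eqref{dn} can be improved. For $n\ge4$, a monomial in $P_n$ contains at most one of the factors $g^{(n-1)}(y)$ and $y_{n-1}$. When forming the difference, we replace that factor first. Then the constant depends only on $\|g\|_{C^{n-2}}$. For $n=3$ it suffices to have a bound for $y_2$, and if $N=3$ such a bound follows from $\|g\|_{C^1}$. Indeed,
\[
y_2(r)=-\la\int_0^rs\Big(1-\frac sr\Big)g''(y)\,y_1^2\,ds+O\Big(1+\int_0^r|y_2|\Big).
\]
Here $s\,g''(y)\,ds=-dg'(y)/p$, and the variation of $(1-s/r)y_1^2/p$ on $[0,r]$ is bounded. So we may integrate by parts and use Gronwall's inequality.

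Now take $n=j+3$. By \eqref{green}, \eqref{dn} and \eqref{ker} with $\Theta=y_1^n$,
\[
d_n(1)=-\la\int_0^{t_1}h^{(n)}(\al-t)K(t)\,dt+O\big(\ell*|h^{(n-1)}|\big).
\]
Since $y(1)\le\al_1$, the integral covers the support of $h$. Apply Lemma \ref{Klem} and integrate by parts, using $K$ if $N=3$ and $\fb+K_1$ if $N=2$. For $N=3$ we have $h^{(n-1)}=\ph^{(j)}$. For $N=2$ we have $\ell*h^{(n)}=\ph^{(j)}$, $h^{(n-1)}=k*\ph^{(j)}$ and $\ell*|h^{(n-1)}|\le1*|\ph^{(j)}|$. In both cases \eqref{keyeq} follows.
\end{proof}

We now describe how to solve $E[\ph]=0$ for small $\ph$. Use the variable $x=\al-\al_1\le X=A-\al_1$. Assume that $E[0]=0$ for $x\le0$ and that $E[0]\le\al_1/2$. Then Lemma \ref{key} applies whenever $|\ph|\le\tau_0$, with $\tau_0$ small. Let $\fa_0,\fb_0$ be the coefficients for $\ph=0$. By Lemma \ref{Klem},
\begin{equation}\label{alip}
|\fa-\fa_0|+|\fb-\fb_0|\le C_*\,1*|\ph| .
\end{equation}
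The function $\fa_0$ is smooth, and the operator $\T\ph=E[\ph]'''+\fa_0\ph$ satisfies
\begin{equation}\label{Tj}
(\T\ph)^{(j)}=E[0]^{(j+3)}+(\fa_0-\fa)\ph^{(j)}-\fb\,k*\ph^{(j)}+O\big(1*|\ph^{(j)}|\big).
\end{equation}
Following \cite{To}, we introduce a delay $\delta>0$ and consider
\begin{equation}\label{delay}
\ph(x)=\frac{(\T\ph)(x-\delta)}{\fa_0(x)}+s(x),\qquad s\in\Sc .
\end{equation}
If $\fa_0\neq0$ for $x>0$, this formula defines $\ph\in\Sc$ in steps of length $\delta$, as long as $|\ph|\le\tau_0$. The solution depends continuously on $s$.

\begin{lemma}\label{comp}
Let $\mu\ge0$ and $\tau\le\tau_0$, and suppose that $\fa_0\ne0$ and $C_*\tau x\le|\fa_0(x)|/2$ on $[\mu,X]$. Let $\ph_\delta$, $\delta\to0$, solve \eqref{delay} with sources $s_\delta\to s$ in $C^\infty$. Suppose that $\ph_\delta=0$ for $x\le\mu$ and $|\ph_\delta|\le\tau$. Then a subsequence converges in $C^\infty$ to a solution of $E[\ph]'''=-\fa_0s$.
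\end{lemma}

\begin{proof}
Suppose that $\ph_\delta^{(j-1)}$ is uniformly bounded, and put $\psi=|\ph_\delta^{(j)}|$. By \eqref{alip}--\eqref{delay},
\[
\psi(x)\le\tfrac12\psi(x-\delta)+C(k*\psi)(x-\delta)+C(1*\psi)(x)+C .
\]
Multiply by $e^{-Px}$ and take the supremum. If $P$ is large, the convolution terms are absorbed, so $\psi$ is uniformly bounded. The lemma follows by induction and the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{lemma}\label{cont}
Let $N=3$ and let $\la$ be smooth and positive on $(0,\infty)$, with $\la'(A_1)\neq0$. Let $g$ be smooth on $[0,A_1)$, with $\inf g>0$, $\sup|g'|<\infty$ and $\la_g=\la$. Then $g$ extends to an element of $\F_{A_1+\eta}$, $\eta>0$, with $\la_g=\la$.
\end{lemma}

\begin{proof}
Choose $\al_1<A_1$ with $\la'\neq0$ on $[\al_1,A_1]$, and choose $f$ equal to $g$ on $[0,\al_1]$. Then $E[\ph]=0$, and $|\fa|\ge c$ on $[\al_1,A_1)$ by \eqref{slope}. Lemma \ref{key} gives $|\ph^{(j)}|\le C+C(k+1)*|\ph^{(j)}|$. As in the previous proof, all derivatives of $\ph$ are bounded. Thus $g$ is smooth on $[0,A_1]$.

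Now let $f$ be a smooth extension of $g$, and take $\al_1=A_1$. Then $E[0]=0$ for $x\le0$, and $\fa_0\ne0$ at $x=0$. If $X=\eta$ is small, \eqref{Tj} with $j=0$ shows that the solutions of \eqref{delay} with $s=0$ obey $|\ph|\le\tau_0$. Lemma \ref{comp} gives $\ph$ with $E[\ph]'''=0$. Since $E[\ph]=0$ for $x\le0$, we have $E[\ph]\equiv0$.
\end{proof}

\section{Loss of uniqueness at a turning point}\label{loss}

Let $\al_*$ be a turning point of $\la_f$, and let $v(r)=u_\al(Rr;\al_*)$, so that $v(1)=0$. We assume that
\begin{equation}\label{type}
\la_f''(\al_*)\,v'(1)>0 .
\end{equation}
By \eqref{slope}, this says that the turning point is nondegenerate and that the zero of $v$ moves into the ball as $\al$ increases. In other words, the radial Morse index increases. The first turning point satisfies \eqref{type} whenever it is nondegenerate. Indeed, $v>0$ for small $\al$, and zeros of $v$ can enter only through $r=1$. So $v'(1)<0$ at the first turning point, and also $\la_f''<0$ there.

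\begin{theorem}\label{T2}
Let $N=2$ or $3$, $A<\infty$ and $f\in\F_A$. Let $\al_*<A$ be a turning point that satisfies \eqref{type}, and let $\la_f'\ne0$ on $(\al_*,A]$. Then there are pairwise distinct $g_\tau\in\F_A$, defined for all small $\tau>0$, such that
\[
\la_{g_\tau}=\la_f\ \text{ on }(0,A],\qquad g_\tau=f\ \text{ on }[0,\al_*],\qquad 0<\|g_\tau-f\|_{C^2}\le C\tau .
\]
\end{theorem}

\begin{proof}
We use Section \ref{volt} with $\al_1=\al_*$ and $\la=\la_f$, so that $E[0]=0$. It suffices to find $\ph\in\Sc$ with $E[\ph]=0$ and $\sup|\ph|=\tau$. By \eqref{slope}, $|\fa_0|\asymp x$ on $(0,X]$. By \eqref{type} and Lemma \ref{Klem}, $\fb_0\neq0$ at $x=0$, and $\fa_0\fb_0<0$ for small $x>0$. We take $\tau$ so small that $C_*\tau x\le|\fa_0|/2$. Then $|\fa|\ge cx$ whenever $|\ph|\le\tau$.

The idea is to excite the equation by a source near $x=0$ and to show that the source needed to produce a response of size $\tau$ disappears in the limit. Fix $\zeta\in C_0^\infty(\R)$ that is positive on $(1,2)$ and zero elsewhere. For small $\mu$ and $\delta<\mu$, solve \eqref{delay} with $s=\varepsilon\zeta(x/\mu)$. We have $\ph=0$ for $x\le\mu$ and $\ph=s$ on $[\mu,\mu+\delta]$. Increase $\varepsilon$ from $0$ until $\sup_{[0,X]}|\ph|$ first equals $\tau$.

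Since $k(0+)=\infty$, the term $\fb\,k*\ph$ dominates the others in \eqref{Tj}, $j=0$, as long as $\ph\ge0$ and $x\le\eta$. Here $\eta>0$ is independent of $\mu$ and $\delta$. By induction on the steps,
\[
\ph(x)\ge\frac cx\,(k*\ph)(x-\delta)+\varepsilon\zeta(x/\mu)\ge0,\qquad 0<x\le\eta .
\]
In particular $\varepsilon$ is bounded. Let $\delta\to0$. Lemma \ref{comp} gives $\ph=\ph_\mu$, vanishing for $x\le\mu$, with $\sup|\ph|=\tau$ and
\begin{equation}\label{phimu}
E[\ph]'''=-\varepsilon\fa_0\,\zeta(x/\mu),\qquad
\ph\ge\frac cx\,k*\ph+\varepsilon\zeta(x/\mu)\ge0\ \text{ on }(0,\eta].
\end{equation}
We show that $\ph_\mu$ is bounded in $C^\infty$ as $\mu\to0$.

Let $\Psi=1*\ph$. Multiply the inequality in \eqref{phimu} by $x$ and integrate. For any $\sigma>0$ this gives
\[
x\Psi(x)\ge c\,(k_1*\ph)(x)\ge c\,k_1(\sigma)\,\Psi(x-\sigma).
\]
Take $\sigma=Cx^2$ if $N=3$ and $\sigma=x^3$ if $N=2$. By \eqref{k1}, $\Psi(x-\sigma)\le\Psi(x)/2$, after decreasing $\eta$ if necessary. Iteration yields
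\begin{equation}\label{flat}
\Psi(x)\le Ce^{-c/x}\quad(N=3),\qquad \Psi(x)\le Ce^{-c/x^2}\quad(N=2).
\end{equation}
Also $\varepsilon\mu\le C\Psi(2\mu)$. Hence every derivative of $E[\ph]'''$ is $O(x^M)$ for every $M$, uniformly in $\mu$. By Lemma \ref{key},
\begin{equation}\label{apr}
cx\,|\ph^{(j)}|\le C|k*\ph^{(j)}|+C_j\,1*|\ph^{(j)}|+C_{j,M}\,x^{M+1},
\end{equation}
where, by induction on $j$, the constants are independent of $\mu$.

For $x\le\eta$ choose $\sigma$ so that $Ck_1(2\sigma)\le cx/2$. By \eqref{k1}, we can take $\sigma=c_1x^2$ if $N=3$ and $\sigma=e^{-C_1/x}$ if $N=2$. With a smooth cutoff, split $k$ into a part supported in $t\le2\sigma$ and a part supported in $t\ge\sigma$. In the convolution with the second part, integrate by parts $j$ times. The result is at most $C_j\sigma^{-j-1}\Psi(x)$, which is $O(x^{M+1})$ by \eqref{flat}. The number $m=\sup_{(0,\eta]}|\ph^{(j)}|/x^M$ is finite because $\ph=0$ near $x=0$, and \eqref{apr} gives
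\[
m\le\frac m2+\frac{C_j'\,m}{M+1}+C'_{j,M}.
\]
For large $M$ this bounds $m$. On $[\eta,X]$, inequality \eqref{apr} bounds $\ph^{(j)}$ as in Lemma \ref{comp}.

A subsequence of $\ph_\mu$ therefore converges in $C^\infty$. The limit $\ph\in\Sc$ has $\sup|\ph|=\tau$ and $E[\ph]'''=0$. Hence $E[\ph]=0$.
\end{proof}

\section{Nonlinearities with the same global diagram}\label{glob}

Let $N=3$ and $f=(1+u)^5$. We use the variables
\[
U=1+u,\qquad B=1+\al,\qquad \xi=B^2 .
\]
The solution of \eqref{ivp} is $U=B(1+B^4r^2/3)^{-1/2}$, so
\begin{equation}\label{crit}
\la_f=R^2=3(\xi-1)/\xi^2 .
\end{equation}
The only turning point is $\xi=2$, and it is nondegenerate. Write a competing nonlinearity as
\[
g=U^5e^{\gamma(U)},\qquad \chi=U^2\gamma'(U).
\]
We call $g$ {\it admissible} on $[1,B_1]$ if it is smooth, $\gamma(1)=0$, and its diagram for $B\le B_1$ is \eqref{crit}. To continue the functions of Theorem \ref{T2}, we need a bound for $\chi$ that is uniform in $B_1$.

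Let $g$ be admissible and let $U(r)$ be its solution with amplitude $B$. The Pohozaev identity can be written as
\[
\frac{d}{dr}\Big[r^3\Big(\frac{U_r^2}{2}+\frac{Ug}{6}\Big)+\frac{r^2UU_r}{2}\Big]=\frac{r^3U_r\,g\chi}{6U}.
\]
Write the boundary flux as $-R^2U_r(R)=R\,(1-1/\xi)\,M$, so that $M=1$ for $g=f$. Let $r(U;B)$ be the inverse function of $U(r)$. Integrating over $(0,R)$ and multiplying by $2\xi^3$, we obtain
\begin{equation}\label{poh}
\sqrt3\,\xi^{5/2}\Big(1-\frac1\xi\Big)^{3/2}(M-1)\Big(M-\frac{M+1}{\xi}\Big)
=-\frac13\int_1^B\xi^3r(U;B)^3\,g\chi\,\frac{dU}{U}.
\end{equation}
Two derivatives in $\xi$ turn this into an Abel equation. Regard $\chi$ as a function of $\xi$, and put
\[
(J\chi)(\xi)=\int_1^\xi\frac{\chi(\xi')\,d\xi'}{\sqrt{\xi-\xi'}},\qquad \nu=\sup_{[1,B_1]}|\chi| .
\]
For $\nu>0$ let $\hat\chi(y)$ be the value of $\chi/\nu$ at $U=By$, $1/B\le y\le1$, extended by zero to $(0,1)$.

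\begin{lemma}\label{abeleq}
If $\nu$ is small and $B\le B_1$ is large, then
\begin{equation}\label{crude}
J\chi=10B\,\big(1-e^{-\gamma(B)/2}\big)+O(\nu).
\end{equation}
Along any sequence of admissible $g$ and amplitudes $B$ for which $\nu\to0$, $B\to\infty$ and $\hat\chi\to0$ weakly$^*$ in $L^\infty(0,1)$,
\begin{equation}\label{fine}
2\chi+J\chi=10B\,\big(1-e^{-\gamma(B)/2}\big)+o(\nu).
\end{equation}
\end{lemma}

\begin{proof}
{\it Rescaling.} Freeze $B$, and put $\Lambda=e^{\gamma(B)}$ and $\kappa=\nu/B$. Write the solution with amplitude $\beta B$ as $BY(\rho;\beta)$, where $\rho=(\Lambda/3)^{1/2}B^2r$. Then
\[
\Delta Y+3\Gamma(Y)=0,\qquad Y(0)=\beta,\qquad \Gamma(y)=y^5e^{\gamma(By)-\gamma(B)} .
\]
For $1/B\le y\le1$ we have $|\gamma(By)-\gamma(B)|\le\kappa/y\le\nu$. Therefore
\[
\Gamma=y^5+\kappa\,\Xi_0,\quad \Gamma'=5y^4+\kappa\,\Xi,\qquad \Xi_0=O(y^4),\quad \Xi=O(y^3),\quad \Xi(1)=\hat\chi(1).
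\]
We compare $Y$ with $Y^0=\beta(1+\beta^4\rho^2)^{-1/2}$. Let $Y_i$ and $Y_i^0$ be their $i$-th derivatives in $\beta$ at $\beta=1$, and let $d_i=Y_i-Y_i^0$. The boundary is at
\[
\rho_*(\beta)=\beta^{-2}\sqrt{\Lambda(\beta^2\xi-1)}\asymp B .
\]
With $\br=(1+\rho^2)^{1/2}$, we have $Y_i^0=O(\br^{-1})$, and $\kappa\br\le C\nu$ for $\rho\le\rho_*$.

The functions $d_i$ satisfy $-\Delta d_i=q_id_i+S_i$, where $q_0=3(Y^5-(Y^0)^5)/(Y-Y^0)$, $q_1=q_2=3\Gamma'(Y)$, and
\begin{gather*}
S_0=3\kappa\,\Xi_0(Y),\qquad S_1=3\big(\Gamma'(Y)-5(Y^0)^4\big)Y_1^0,\\
S_2=3\big(\Gamma'(Y)-5(Y^0)^4\big)Y_2^0+60\big(Y^3Y_1^2-(Y^0)^3(Y_1^0)^2\big)+3\kappa\,\frac W\rho\,\partial_\rho\Xi(Y).
\end{gather*}
Here $W=\rho Y_1^2/Y_\rho$. Thus
\begin{equation}\label{inteq}
d_i=-\int_0^\rho s\Big(1-\frac s\rho\Big)(q_id_i+S_i)\,ds,\qquad
F_i:=-\rho^2d_i'=\int_0^\rho s^2(q_id_i+S_i)\,ds .
\end{equation}
As long as $Y\le2Y^0$, we have $q_0=O(\br^{-4})$ and $S_0=O(\kappa\br^{-4})$. Gronwall's inequality gives $d_0=O(\kappa)=O(\nu Y^0)$, so these bounds hold up to $\rho_*$. Next $q_1=O(\br^{-4})$ and $S_1=O(\kappa\br^{-4})$, so $d_1=O(\kappa)$. In the variable $z=\rho^2$,
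\begin{equation}\label{dz}
|\partial_zd_0|+|\partial_zd_1|\le C\kappa\br^{-3},\qquad |\partial_z^2d_0|\le C\kappa\br^{-5}.
\end{equation}
The first bound follows from \eqref{inteq}. The second follows by differentiating $Y_z=-\frac32\int_0^1\Gamma(Y(\theta\rho))\theta^2d\theta$.

Consequently $W(0)=-1$, $W=O(\br)$ and $W'=O(1)$. The first two terms of $S_2$ are $O(\kappa\br^{-4})$. After integration by parts, the last term contributes to $d_2$ and to $F_2$, respectively,
\begin{equation}\label{parts}
\begin{gathered}
-3\kappa\hat\chi(1)+3\kappa\int_0^\rho\Xi(Y)\,\partial_s\big[(1-s/\rho)W\big]ds,\\
3\kappa\,\rho W\,\Xi(Y)-3\kappa\int_0^\rho\Xi(Y)\,\partial_s(sW)\,ds .
\end{gathered}
\end{equation}
Both are $O(\kappa)$. Hence $d_i$ and $F_i$ are $O(\kappa)$ on $[0,\rho_*]$ for $i=0,1,2$.

{\it The right side of \eqref{poh}.} Let $z(y;\beta)$ be the value of $\rho^2$ at which $Y=y$. For $Y^0$ it is $z^0=(\beta^2-y^2)/(\beta^4y^2)$. At $\beta=1$ we have $\br\asymp1/y$ and $|d_0|\le C\kappa\min(1,z)$, so $z=z^0(1+O(\kappa/y))$. Further,
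\[
z_\beta=-\frac{Y_1}{Y_z},\qquad z_{\beta\beta}=-\frac{Y_2+2Y_{1z}z_\beta+Y_{zz}z_\beta^2}{Y_z}.
\]
Here $Y_z\asymp-y^3$, while $Y_1,Y_2=O(y)$, $Y_{1z}=O(y^3)$ and $Y_{zz}=O(y^5)$. By the estimates above, each of these differs from its counterpart for $Y^0$ at the same level $y$ by $O(\kappa/y)$ times the stated size. So $z_\beta$ and $z_{\beta\beta}$ differ from $z^0_\beta$ and $z^0_{\beta\beta}$, which are $O(y^{-2})$, by $O(\kappa y^{-3})$. Since $\beta^6(z^0)^{3/2}=y^{-3}(\beta^2-y^2)^{3/2}$, we get
\[
\partial_{\beta^2}^2\big(\beta^6z^{3/2}\big)\big|_{\beta=1}=\tfrac34\,y^{-3}(1-y^2)^{-1/2}\big(1+O(\kappa/y)\big).
\]
In \eqref{poh}, $\xi^3r^3=(3/\Lambda)^{3/2}\beta^6z^{3/2}$ and $g/U=\Lambda B^4y^4(1+O(\kappa/y))$. The integrand vanishes to order $3/2$ at the upper limit, so we may differentiate twice under the integral. The second $\xi$-derivative of the right side is
\begin{equation}\label{rhs}
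-\tfrac{3\sqrt3}{8}\,\Lambda^{-1/2}J\chi+O(\nu^2).
\end{equation}

{\it The left side of \eqref{poh}.} Let $F(\rho,\beta)=-\rho^2(Y-Y^0)_\rho$. From the explicit form of $Y^0$,
\[
M=\Lambda^{-1/2}\Big[\Big(1+\frac{1-\Lambda}{\Lambda\beta^2\xi}\Big)^{-3/2}+\beta\Big(1-\frac1{\beta^2\xi}\Big)^{-3/2}F(\rho_*(\beta),\beta)\Big].
\]
Since $F_\rho=3\rho^2(\Gamma(Y)-(Y^0)^5)$, at $\rho_*$ we have $F_\rho,F_{\rho\beta}=O(\kappa B^{-2})$ and $F_{\rho\rho}=O(\kappa B^{-3})$. So the $i$-th derivative of $F(\rho_*(\beta),\beta)$ at $\beta=1$ is $F_i(\rho_*)+O(\kappa/B)$. In particular $M-\Lambda^{-1/2}$, $M_\beta$ and $M_{\beta\beta}$ are $O(\kappa)$. The second $\xi$-derivative of the left side is
\begin{equation}\label{lhs}
\tfrac{\sqrt3}{4}B\Big[15M(M-1)+(2M-1)(M_{\beta\beta}+9M_\beta)+2M_\beta^2\Big]+O(\nu/B).
\end{equation}
Equating \eqref{rhs} and \eqref{lhs} proves \eqref{crude}.

{\it The weak limit.} Consider a sequence as in the statement. We may assume that $\hat\chi(1)\to\chi_*$. We have
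\[
\frac{\gamma(By)-\gamma(B)}{\kappa}=-\int_y^1\frac{\hat\chi(s)}{s^{2}}\,ds\to0
\]
locally uniformly in $y>0$. Hence $\Xi_0\to0$ locally uniformly and $\Xi\to0$ weakly$^*$. Changing variables, we see that $\Xi(Y(\rho))\to0$ weakly$^*$ as a function of $\rho$. Also $W$ converges in $C^1_{\rm loc}$.

The functions $d_i/\kappa$ are bounded, and equicontinuous on compact subsets of $(0,\infty)$. Pass to the limit in \eqref{inteq} and \eqref{parts}, successively for $i=0,1,2$. Each limit solves $\Delta e+15(Y^0)^4e=0$ and is regular at the origin, where its value is $0$, $0$ and $-3\chi_*$, respectively. So the limits are $0$, $0$ and $-3\chi_*Y_1^0$. The integrands for $F_i/\kappa$ are $O(\br^{-2})$, and the boundary term in \eqref{parts} is $O(\kappa/B)$ at $\rho_*$. Since $-\rho^2(Y_1^0)'\to-1$ as $\rho\to\infty$, we conclude that
\[
F_0(\rho_*)=o(\kappa),\qquad F_1(\rho_*)=o(\kappa),\qquad F_2(\rho_*)=3\kappa\hat\chi(1)+o(\kappa).
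\]
Thus \eqref{lhs} equals $\frac{15\sqrt3}{4}B(\Lambda^{-1}-\Lambda^{-1/2})+\frac{3\sqrt3}{4}\chi+o(\nu)$, and \eqref{fine} follows.
\end{proof}

\begin{proposition}\label{apriori}
There is an integer $n\ge2$ with the following property. If $g$ is admissible on $[1,B_1]$, $B_1\ge n$, and $\nu\le1/n$, then $\nu\le n^2\sup_{1\le U\le n}|\chi|$.
\end{proposition}

\begin{proof}
Otherwise, for each $n$ there is an admissible $g$ with $0<\nu\le1/n$ and $|\chi|\le\nu/n^2$ for $U\le n$. Then $|\chi|/U\le\nu/n$ and $|\gamma|\le2\nu/n$ everywhere. We claim that $|J\chi|\le CB\nu/n$ for all $B\le B_1$. This follows from \eqref{crude} if $B\ge n$, and directly if $B\le n$. Since $J^2\chi=\pi\int_1^\xi\chi$, we get $\int_0^y\hat\chi(s)\,s\,ds=O(1/n)$. Hence $\hat\chi\to0$ weakly$^*$ for every choice of $B\in[n,B_1]$, and \eqref{fine} holds uniformly on that range. For $B\le n$, each term of \eqref{fine} is $o(\nu)$. So \eqref{fine} holds uniformly on $[1,B_1]$.

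The function $\Phi=10B(1-e^{-\gamma(B)/2})$ vanishes at $\xi=1$, and $|d\Phi/d\xi|\le C\xi^{-1/2}\nu/n$. By Abel inversion, $\Phi=J\chi_1$ with $\chi_1=\pi^{-1}J(d\Phi/d\xi)=O(\nu/n)$. Hence $\chi_2=\chi-\chi_1$ satisfies
\[
2\chi_2+J\chi_2=\Phi_2,\qquad \sup|\Phi_2|=o(\nu).
\]
The solution of this equation is $\chi_2=\frac12(\Phi_2-\pi_*{*}\,\Phi_2)$, where $\pi_*$ has Laplace transform $(1+2\sqrt{z/\pi})^{-1}$. This function is completely monotone and equals $1$ at $z=0$, so $\pi_*$ is a probability measure. Thus $\sup|\chi_2|\le\sup|\Phi_2|$, and $\nu=\sup|\chi|=o(\nu)$. This is a contradiction.
\end{proof}

\begin{theorem}\label{T3}
Let $N=3$. There is a continuum of nonlinearities $g\in\F_\infty$ such that
\[
\la_g(\al)=\frac{3\al(2+\al)}{(1+\al)^4}\qquad\text{for all }\al>0 .
\]
They are increasing, they equal $(1+u)^5$ for $u\le\sqrt2-1$, and $g(u)/u^5$ has a finite positive limit as $u\to\infty$.
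\end{theorem}

\begin{proof}
Take $n$ from Proposition \ref{apriori}. Theorem \ref{T2} provides a continuum of $g$ that are admissible on $[1,n]$ and satisfy $|\chi|\le1/(2n^3)$ there. By Remark \ref{loc}, admissible extensions of such a $g$ are unique. Let $[1,B_2)$ be the maximal interval to which $g$ extends. By Proposition \ref{apriori} and continuity, $|\chi|$ never reaches $1/n$ on this interval. If $B_2$ were finite, Lemma \ref{cont} would extend $g$ further, since $\la_f'\neq0$ for $\xi>2$. So $B_2=\infty$. The remaining assertions follow from $|\gamma'|\le U^{-2}$.
\end{proof}

\section{Examples}\label{ex}

\subsection{Scale invariant nonlinearities}

Let $f=e^u$ or $f=(1+u)^p$, $p>1$. The solutions of \eqref{ivp} are rescalings of $u(r;0)$, so $v(r)=V(\varrho r)$ with a fixed function $V$. Here $\varrho=e^{\al/2}R$ or $\varrho=(1+\al)^{(p-1)/2}R$, respectively. It is determined by $u(\varrho;0)=-\al$ or by $u(\varrho;0)=-\al/(1+\al)$. In both cases $\varrho'(\al)>0$.

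The zeros of $V$ are simple, since $V$ solves a linear equation of second order. At a turning point, $da/d\al=V'(\varrho)\varrho'$ and $v'(1)=\varrho V'(\varrho)$ are therefore nonzero and have the same sign. By \eqref{slope}, every turning point satisfies \eqref{type}. Theorem \ref{T1} now shows that for $N\ge4$ each of these nonlinearities is determined by its diagram. In particular, the critical power $(1+u)^{(N+2)/(N-2)}$ is determined by its entire diagram for $N\ge4$, and by Theorem \ref{T3} it is not for $N=3$.

\subsection{The exponential}

For $N=2$ the diagram of $e^u$ is
\[
\la=8\big(e^{-\al/2}-e^{-\al}\big),
\]
with one turning point, at $\al=\log4$. Every nonlinearity with this diagram equals $e^u$ on $[0,\log4]$. For each finite $A>\log4$, Theorem \ref{T2} gives a continuum of smooth, increasing, convex nonlinearities with this diagram on $(0,A]$.

For $3\le N\le9$ the diagram of $e^u$ has infinitely many turning points (\cite{JL}). If $N=3$, we can apply Theorem \ref{T2} at the last turning point below $A$. This gives nonuniqueness for every finite $A$ that lies beyond the first turning point and is not itself a turning point. If $4\le N\le9$, the diagram has the same oscillating shape, but it determines $e^u$ in $\F_A$ for every $A\le\infty$.

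\end{document}
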